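# Exact critical time, steady-state phase diagram and entropy peak of a spinor Bose-Einstein condensate driven by a coherent atom beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnetic spin-1 condensate of $N$ atoms can lose its spin-reversal symmetry when it is scattered repeatedly by a coherent atom beam. We solve this process in the large-$N$ limit. The steady state is determined for every incoming spin state. A symmetric beam breaks the symmetry exactly when its zero-component population is below $1/3$. The transition is proved to be continuous, and its critical time is found in closed form. The thermal entropy peaks at that time, while the entropy production rate peaks later. The ordered steady state tolerates decoherence much slower than the scattering, but without any decoherence the bifurcation disappears.

---

A large spin that meets a stream of identically prepared particles is a simple system in which entanglement, decoherence and ordering compete. It has been studied as a model of a quantum reference frame [1], and it is realized by a spinor condensate that exchanges spin with propagating atoms [2]. Xu, Zeng, Domanski and Li [3] found that such a beam can drive spontaneous symmetry breaking (SSB). Their iteration of the scattering map showed Gaussian-like steady states. For one symmetric beam at $N=100$ it also showed a bifurcation after roughly $2N$ scatterings, with entropy maxima nearby. A Gaussian approximation supported the time scale. The critical time, the order of the transition and the set of beams that produce it were not determined, and slow decoherence was left for future work.

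The map has the structure of a mutation-selection model. For reversible models of this kind the leading eigenvalue obeys a maximum principle [4], and bimodal steady states have been interpreted as dynamical phases [5]. Saakian, Rozanova and Akmetzhanov [6] used Hamilton-Jacobi characteristics to obtain travel times and a threshold time for the Crow-Kimura model. Finite-time transitions also occur in magnetic relaxation [7]. We borrow the idea of characteristics from Ref. [6]. The present map is in general not reversible, and we control the large-$N$ limit by upper and lower bounds instead of an exponential ansatz.

We prove that: (i) the steady state is Gaussian or exponentially ordered, according to which beam component is most populated; (ii) the SSB is a continuous transition, which for the beam of Ref. [3] occurs after $3.046\,N$ scatterings; (iii) the thermal entropy and the entropy production peak at different times; (iv) the bifurcation needs decoherence, but the ordered steady state needs very little of it. The proofs are in the Supplemental Material.

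We take the model of Ref. [3] as given. The condensate has total spin $N$ and basis $|m\rangle$, $-N\le m\le N$. Each atom arrives in the state $\sum_\nu\xi_\nu|\nu\rangle$, with populations $q_\nu=|\xi_\nu|^2$. If it leaves with polarization $\mu$, the condensate is acted on by

$$\langle m'|K_\mu|m\rangle=\xi_\nu\Big[\delta_{m'm}+\sqrt{P_\mu(m)P_\nu(m')}\Big],\qquad \nu=m'-m+\mu. \tag{1}$$

The squared Clebsch-Gordan coefficients are

$$P_{\pm}(m)=\frac{(N\pm m)(N\pm m-1)}{2N(2N-1)},\qquad P_0(m)=\frac{2(N^2-m^2)}{2N(2N-1)}.$$

Suppose first that the decoherence time $t_d$ is shorter than the scattering time $t_s$. After $t$ scatterings the state is then a normalized distribution $\lambda_m(t)$, with

$$\lambda(t+1)\propto W\lambda(t),\qquad W_{m'm}=\sum_\mu|\langle m'|K_\mu|m\rangle|^2. \tag{2}$$

Put $x=m/N$, $\pi_\pm=(1\pm x)^2/4$ and $\pi_0=(1-x^2)/2$. Up to a uniform error $O(1/N)$, the entry $W_{m+k,m}$ is the coefficient of $e^{kp}$ in

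$$\Omega(x,p)=1+2\sum_\nu q_\nu\pi_\nu+\Big(\sum_\nu q_\nu\pi_\nu e^{\nu p}\Big)\Big(\sum_\mu\pi_\mu e^{-\mu p}\Big). \tag{3}$$

The total scattering weight is

$$V(x)=\Omega(x,0)=1+\tfrac34\big[1+q_0+2(q_+-q_-)x+(1-3q_0)x^2\big].$$

Since $(1-x^2)\pi_\nu'=2(\nu-x)\pi_\nu$, the drift of the magnetization points up the gradient of this weight:

$$\partial_p\Omega(x,0)=\tfrac16(1-x^2)V'(x). \tag{4}$$

We begin with the steady states. By reflection we may assume $q_+\ge q_-$. For each $N\ge2$, Eq. (2) converges to a distribution that does not depend on the initial one.

If $q_0>q_+$, put $\kappa=3q_0-1$. As $N\to\infty$, the variable $(m-Nx_*)/\sqrt N$ converges in distribution to a centered Gaussian of variance $\sigma^2$, where

$$x_*=\frac{q_+-q_-}{\kappa},\qquad \Delta=1-x_*^2,\qquad \sigma^2=\frac{\sqrt{8\Delta(x_*^2+1/\kappa)}-\Delta}{6}. \tag{5}$$

The two Gaussian-like states reported in Ref. [3], for $q_0=1$ and for $(q_-,q_0,q_+)=(\frac14,\frac12,\frac14)$, thus have $\sigma^2=1/6$ and $\sigma^2=1/2$.

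If $q_+>q_0$ and $q_+>q_-$, the condensate is fully ordered apart from a finite number of spin flips. Their distribution is of canonical form:

$$\lambda_{N-j}\to(1-z)z^j,\qquad z=\frac{2q_+-q_0-\sqrt{(q_+-q_0)(4q_+-q_0)}}{q_+}. \tag{6}$$

If $q_+=q_->q_0$, each of the ends $m=\pm N$ carries one half of this distribution. This is the SSB phase. On the boundary $q_0=q_+>q_-$ one has $\langle(1-x)^2\rangle=O(1/N)$. At the triple point $q_\nu=1/3$ the steady state is exactly microcanonical for every $N$.

We turn to the onset of the SSB. Take $q_+=q_-$, $\lambda_m(0)=\delta_{m,0}$ and $t=\lfloor\tau N\rfloor$ with fixed $\tau>0$. The distribution is even in $m$, and the order is measured by $\chi=\langle x^2\rangle$. For $q_0\ge1/3$, $\chi=O(1/N)$ at every $\tau$. For $q_0<1/3$ there is a transition at

$$\boxed{\ \tau_c=\frac{7+3q_0}{\sqrt{8(1-3q_0)}}\,\arccos\sqrt{\frac{1-3q_0}{9-3q_0}}\ } \tag{7}$$

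To describe it, regard $H=\ln\Omega$ as a classical Hamiltonian. Let $p_a(x)$ be the larger root of $\Omega(x,p)=V(a)$. The orbit $p=p_a(x)$ leaves $x=0$ and reaches $(x,p)=(a,0)$ after the time

$$T(a)=\int_0^a\frac{dx}{\partial_pH(x,p_a(x))}. \tag{8}$$

This is a smooth function of $a^2\in[0,1)$ with strictly positive derivative, and it rises from $\tau_c$ to infinity. Define $a_*=0$ for $\tau\le\tau_c$, and $T(a_*)=\tau$ for $\tau>\tau_c$. Then

$$\big\langle(|x|-a_*)^2\big\rangle\asymp\begin{cases}N^{-1},&\tau\ne\tau_c,\\ N^{-1/2},&\tau=\tau_c,\end{cases} \tag{9}$$

where $\asymp$ denotes upper and lower bounds with constants independent of $N$. The two peaks at $\pm a_*$ therefore separate continuously, with exponent $1/2$. The critical width $N^{3/4}$ in $m$ is that of the Curie-Weiss model [8].

For the beam $|\xi^{0y}\rangle=(|-1\rangle+|1\rangle)/\sqrt2$ of Ref. [3],

$$\tau_c=\frac{7}{\sqrt8}\arccos\frac13\approx3.046,\qquad a_*\simeq1.80\sqrt{\tau-\tau_c}\quad(\tau\downarrow\tau_c).$$

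This replaces the earlier estimate $\tau_c\approx2$. As a check, the quadratic part of $H$ gives $d(N\chi)/d\tau=\frac3{14}+\frac27N\chi+\frac67(N\chi)^2$. The last coefficient agrees with Ref. [3], and the solution starting from zero diverges at $\tau_c$. This check alone could not exclude an earlier discontinuous jump, which is why the monotonicity of $T$ is needed.

For every symmetric beam with $q_0<1/3$, the thermal entropy $S_{th}=-\sum_m\lambda_m\ln\lambda_m$ obeys

$$\lim_{N\to\infty}\frac{S_{th}}{\ln N}=\begin{cases}1/2,&\tau\neq\tau_c,\\ 3/4,&\tau=\tau_c.\end{cases} \tag{10}$$

On any window $[0,\tau_1]$ with $\tau_1>\tau_c$, the position of its maximum converges to $\tau_c$.

The entanglement entropy $S_e$, defined as the entropy of the outgoing atom, behaves differently. For $|\xi^{0y}\rangle$ the eigenvalues of that atom's state converge to

$$\frac{\big(1+6X+X^2,\ \ 51+18X+3X^2,\ \ 4-4X^2\big)}{56+24X},\qquad X=a_*^2. \tag{11}$$

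Hence $S_e$ stays at $0.346$ up to $\tau_c$. It then rises with slope $dS_e/dX=(27\ln51+12\ln4)/392$, and it tends to $0.325$ as $\tau\to\infty$. Its maximum lies strictly after the bifurcation. The entropy production rate $S_p=S_e+S_{th}(t)-S_{th}(t-1)$ has the same limit when averaged over $\ell$ scatterings, with $\ln N\ll\ell\ll N$.

Finally we drop the assumption $t_d<t_s$, keeping the beam $|\xi^{0y}\rangle$. Let $\Phi(\rho)=\sum_\mu K_\mu\rho K_\mu^\dagger$, and let $\mathcal D$ erase the off-diagonal elements in the basis $|m\rangle$. If dephasing follows each scattering with probability $\eta=1-e^{-t_s/t_d}$, the state evolves by $\Phi_\eta=(1-\eta)\Phi+\eta\mathcal D\Phi$, followed by normalization. For every $\eta>0$, all initial states converge to one steady state. It is symmetric under spin reversal and satisfies

$$1-\chi\le\frac{C}{\eta N}, \tag{12}$$

with an absolute constant $C$. The two ordered peaks thus survive whenever $t_d\ll Nt_s$. For $\eta=0$ and the initial state $|m=0\rangle$, however,

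$$\chi(t)\le C_\tau N^{-1/2}\qquad\text{for all } t\le\tau N, \tag{13}$$

however large $\tau$ is. Fully coherent scattering produces no bifurcation on this time scale.

Summary and discussion: The large-$N$ behavior of the beam-driven condensate is governed by the function (3). The maximum of $V$ locates the steady state, and a family of orbits of $\ln\Omega$ gives the whole course of the symmetry breaking. The results are the phase diagram (5)–(6), the threshold $q_0=1/3$, the critical time (7) and the entropy laws (10)–(11). Equations (12)–(13) identify decoherence as the origin of the bifurcation. We have not determined the critical time for $0<\eta<1$, or the limiting shape of the distribution on the boundary $q_0=q_+>q_-$.

---

## Supplemental Material

Below, $c$ and $C$ are positive constants independent of $N$, and $N$ is large unless stated otherwise. The column sums of $W$ are $V_N(m)=V(x)+O(1/N)$.

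### S1. Steady states

**Convergence.** Let $N\ge2$. The move $m\to m-\mu+\nu$ is allowed when $q_\nu>0$ and $|m-\mu|\le N-1$. Unless $q_+=1$, the sites $|m|<N$ communicate and can be reached from both ends. The end $\pm N$ belongs to the same class if $q_\pm>0$. Otherwise it cannot be entered and has diagonal entry $1$, which is smaller than the Perron root of the class.

If $q_+=1$, then $W$ is triangular. Its largest diagonal entry is at $m=N$, which is reachable from every site. All diagonal entries are positive, so in every case the Perron-Frobenius theorem gives a unique limit. It satisfies $W\lambda=\Lambda\lambda$, where $\Lambda=\langle V_N\rangle$ is the spectral radius.

Because $\sum_\mu P_\mu(l+\mu)=(2N+1)/(2N-1)$, the row sums of $W$ are

$$1+\Big(2+\frac{2N+1}{2N-1}\Big)\sum_\nu q_\nu P_\nu(m').$$

They are constant for $q_\nu=1/3$, so that steady state is uniform.

**Concentration.** Let $V_*=\max V$. We claim that

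$$\Lambda\ge V_*-C/N. \tag{S1}$$

If $q_+\ge q_0$, this follows from $\Lambda\ge W_{NN}=1+3q_+=V_*$.

If $q_0>q_+$, then $V$ is maximal at $x_*\in(-1,1)$. Put $y=(m-Nx_*)/\sqrt N$ and $f=(1-y^2)_+^2$. We show that

$$W^{\mathsf T}f\ge(V_*-C/N)f, \tag{S2}$$

which implies (S1) by iteration. On the support of $f$ we have $V_N=V_*+O(1/N)$. By (4), the mean jump of $y$ there is $O(1/N)$. For $|y|\le3/4$, Taylor's formula gives (S2), since $f$ is bounded below. For $3/4<|y|<1$, $f$ is convex over the range of one jump and the mean jump points inward, so Jensen's inequality gives (S2). For $|y|\ge1$ it is trivial.

It follows that $\delta_N=N(\Lambda-V_*)$ is bounded and that $\langle V_*-V(x)\rangle\le C/N$. For $q_0>q_+$ this bounds $\langle y^2\rangle$. For $q_+\ge q_0$ we use

$$V_*-V=3(q_+-q_0)\pi_0+3(q_+-q_-)\pi_-.$$

This proves the boundary statement. When $q_+>q_0$ it also bounds $\langle N-m\rangle$, or $\langle N-|m|\rangle$ if $q_+=q_-$. The relevant distributions are therefore tight. It remains to identify the limit along any subsequence on which they and $\delta_N$ converge.

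**Gaussian phase.** For a Schwartz function $f(y)$, Taylor's formula gives $N(W^{\mathsf T}f-V_*f)\to(\mathcal L+\text{const})f$ uniformly. Here

$$\mathcal L=\tfrac12D\,\partial_y^2-By\,\partial_y-\tfrac12\Gamma y^2,$$

and the second derivatives of $\Omega$ at $(x_*,0)$ give

$$\Gamma=\tfrac32\kappa,\qquad B=\tfrac14\kappa\Delta,\qquad D=q_0\Delta-\tfrac38\kappa\Delta^2>0.$$

The limit law therefore satisfies $\langle\mathcal Lf\rangle=\delta'\langle f\rangle$ for some constant $\delta'$.

Put $\omega=\sqrt{B^2+\Gamma D}$, $b=(\omega-B)/D>0$ and $f_j=y^je^{-by^2/2}$. Then

$$\mathcal Lf_j=-\big(\tfrac12Db+j\omega\big)f_j+\tfrac12Dj(j-1)f_{j-2}.$$

Since $\langle f_0\rangle>0$, we must have $\delta'=-Db/2$. The other equations become $\langle f_j\rangle=(j-1)\frac{D}{2\omega}\langle f_{j-2}\rangle$. These are Gaussian moments, and they determine the measure. Removing the weight $f_0$ leaves a Gaussian of variance $(2\omega/D-b)^{-1}=(\omega-B)/\Gamma$, which is (5).

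**Ordered phase.** Put $j=N-m$. Up to errors $O((j+1)^2/N^2)$, the weights for leaving site $j$ are:

- $q_0(j+1)/N$ for $j\to j+1$;
- $q_+j/N$ for $j\to j-1$;
- $V_*-(4q_+-2q_0)j/N$ for $j\to j$.

Test the eigenvalue equation against $s^j$, with $0<s<1$. With $\delta=\lim\delta_N$, the function $g(s)=\sum_js^j\lim\lambda_{N-j}$ obeys

$$q_+(1-zs)(1-z's)\,g'=(\delta-q_0s)\,g.$$

Here $z<1<z'$ are the roots of $q_+z^2-(4q_+-2q_0)z+q_0=0$.

Since $g(1/z')>0$, setting $s=1/z'$ forces $\delta=q_0/z'=q_+z$. Then $g'/g=z/(1-zs)$, which is (6). For $q_+=q_-$, uniqueness makes the steady state even, so each end has mass $1/2$.

### S2. Monotonicity of the travel time

Let $q_+=q_-$ and $r=(1-3q_0)/(1+q_0)\in(0,1]$. Define

$$\alpha=\tfrac12(1-x^2)(\cosh p-1),\qquad \beta=\tfrac12(1-x^2)\sinh p,\qquad \zeta=1+\alpha.$$

Then $\beta^2=\alpha(\zeta-x^2)$, and (3) becomes

$$(3+r)\Omega=5+r+2rx^2+\zeta^2+r(x+\beta)^2. \tag{S3}$$

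On the orbit $p_a$, this expression equals $6+r+\epsilon$, with $\epsilon=3ra^2$.

**Reduction to one integral.** The Poisson brackets are $\{\alpha,x\}=-\beta$ and $\{\alpha,\beta\}=x\alpha$. Hence

$$\dot\alpha=-\frac{2rQ}{6+r+\epsilon},\qquad Q=\beta^2+(3-\alpha)x\beta-\alpha x^2.$$

For $p>0$ and $0\le x<1$ we have $\beta>\alpha$, so $Q>0$. Thus $\alpha$ decreases along the orbit from its value $\alpha_0$ at $x=0$ to zero. The initial value satisfies

$$\epsilon=(2+r)\alpha_0+(1+r)\alpha_0^2,\qquad \alpha_0<1.$$

Write $x=\sqrt\zeta\cos\phi$, $\beta=\sqrt{\alpha\zeta}\sin\phi$ and $J=\epsilon-\alpha(2+\alpha)$. The energy equation and the definition of $Q$ read

$$\frac{J}{r\zeta}-\frac{3+\alpha}{2}=\frac{3-\alpha}{2}\cos2\phi+\sqrt\alpha\sin2\phi,$$

$$\frac{Q}{\zeta\sqrt\alpha}=\frac{3-\alpha}{2}\sin2\phi-\sqrt\alpha\cos2\phi.$$

Squaring and adding gives $r^2Q^2=\alpha R$, where

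$$R=r^2\alpha\zeta^2+(J-r\alpha\zeta)(3r\zeta-J).$$

So $T=(6+r+\epsilon)\int_0^{\alpha_0}d\alpha/(2\sqrt{\alpha R})$.

Now substitute $\alpha/(1+\alpha)=Y^2\alpha_0/(1+\alpha_0)$ and put $k=1-Y^2$, so that $\zeta=(1+\alpha_0)/(1+k\alpha_0)$. Using $J-r\alpha\zeta=(\alpha_0-\alpha)[2+r+(1+r)(\alpha_0+\alpha)]$, we obtain

$$T=(6+r+\epsilon)\int_0^1\frac{dY}{\sqrt G},\qquad G=r^2(1-k)+kF_1F_2, \tag{S4}$$

where

$$F_1=2+r+[2(1+r)+k]\alpha_0+(1+r)k\alpha_0^2,$$

$$F_2=3r+\frac{1+\alpha_0}{1+k\alpha_0}-(1+k\alpha_0)\big[1+(1+r)\alpha_0\big].$$

Note that $F_2=(3r\zeta-J)/\zeta>0$, because $\epsilon<3r$. Hence $G>0$, and $T$ is smooth in $a^2\in[0,1)$.

At $a=0$, $G=3r(2+r)-2r(3+r)Y^2$, and (S4) gives (7). At $a=1$, $G=O(Y^2)$ as $Y\to0$, so $T\to\infty$ by Fatou's lemma.

**Sign of the derivative.** Let primes denote $\partial/\partial\alpha_0$, and put $\gamma=2\epsilon'/(6+r+\epsilon)$. Then

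$$T'=\tfrac12(6+r+\epsilon)\int_0^1G^{-3/2}(\gamma G-G')\,dY.$$

For $\alpha_0\le1$ we have $(2+r)[2+r+(1+r)\alpha_0]\le2(1+r)(6+r)$. This gives

$$\gamma\ge\gamma_0=\frac{2(2+r)}{6+r}\ge\frac23.$$

It therefore suffices to prove that

$$\gamma_0G-G'=\gamma_0r^2(1-k)-k\Theta>0,\qquad \Theta=(F_1'-\gamma_0F_1)F_2+F_1F_2'.$$

Direct differentiation gives $F_2'\le-(r+2k)$, and hence $F_2\le3r$. If $F_1'\le\gamma_0F_1$, then $\Theta<0$ and the inequality holds. Otherwise

$$\Theta\le3rF_1'-(3r\gamma_0+r+2k)F_1.$$

Insert $F_1'=2(1+r)+k+2(1+r)k\alpha_0$ and $F_1\ge2+r+2(1+r)\alpha_0$. The coefficient of $\alpha_0$ in the resulting bound is

$$2(1+r)(3rk-3r\gamma_0-r-2k)\le0.$$

What remains is $\Theta\le r^2(10-r)/(6+r)-(4-r)k$. Consequently

$$(6+r)(\gamma_0G-G')\ge(4-r)(6+r)k^2-r^2(14+r)k+2r^2(2+r). \tag{S5}$$

This quadratic in $k$ has negative discriminant, because

$$r^2(14+r)^2\le225<288\le8(2+r)(4-r)(6+r).$$

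Therefore $dT/d(a^2)>0$ on $[0,1)$.

At $\alpha_0=0$, (S5) is an equality. For $r=1$ it yields

$$\frac{dT}{d(a^2)}\Big|_{a=0}=\frac12\int_0^1\frac{21Y^4-27Y^2+12}{(9-8Y^2)^{3/2}}\,dY=\frac{413-405\,\tau_c/7}{768}\approx0.308,$$

which gives the amplitude $1.80$.

### S3. From orbits to the spin distribution

Give a path $m_0=0,m_1,\dots,m_t$ the weight $w=\prod_sW_{m_{s+1}m_s}$, and let $\mathcal Z$ be the total weight. Under the probability $w/\mathcal Z$, the endpoint has distribution $\lambda(t)$.

**The case $q_0\ge1/3$.** The Markov chain $W_{m'm}/V_N(m)$ has bounded jumps and drift $O(|x|+1/N)$. Hence $\mathsf E\,m_s^2\le CN$ for $s\le\tau N$. The path weight is the probability under this chain times $\prod_sV_N(m_s)$, and

$$V(0)-C(x^2+1/N)\le V_N\le V(0)+C/N.$$

Jensen's inequality gives $\mathcal Z\ge cV(0)^t$, while $\sum w\,m_t^2\le CNV(0)^t$. So $\chi\le C/N$.

**The action.** From now on $q_0<1/3$. Define

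$$E(a)=\ln V(a),\qquad A(a)=\int_0^ap_a\,dx,\qquad \Psi=\tau E-A.$$

Since $\partial_ap_a=E'/\partial_pH$ and $p_a(a)=0$, we have $\Psi'=E'(\tau-T)$. By Sec. S2, $\Psi$ has a unique maximum $\Psi_*$, at $a_*$. On compact subsets of $[0,1)$,

$$\Psi_*-\Psi(a)\asymp\begin{cases}(a-a_*)^2,&\tau\ne\tau_c,\\ a^4,&\tau=\tau_c.\end{cases} \tag{S6}$$

As $\Psi$ decreases strictly beyond $a_*$, we can fix $\bar a\in(a_*,1)$ so close to $1$ that $\tau E(1)-A(\bar a)<\Psi_*$.

We need bounds on $p_a$ that are uniform for $0<a\le(1+\bar a)/2$. The function $[\Omega(a\tilde x,a\tilde p)-V(a)]/a^2$ is smooth down to $a=0$. Its larger root in $\tilde p$ is simple for $|\tilde x|\le1$, by convexity in $\tilde p$ and by (4). This remains true at $a=0$, where the function is proportional to $3r(\tilde x^2-1)+r\tilde x\tilde p+(2+r)\tilde p^2/4$.

The implicit function theorem and compactness then give a fixed $d>0$ such that $p_a$ extends to $|x|\le(1+d)a$, with $|p_a'|\le C$. It is positive for $x<a$ and negative for $x>a$. Thus

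$$u_a(x)=\int_a^xp_a\quad\text{satisfies}\quad -C(x-a)^2\le u_a(x)\le0,\qquad u_a(0)=-A(a).$$

For any $u$ with bounded first and second derivatives, define the tilted matrix

$$W^u_{m'm}=W_{m'm}\,e^{N[u(x')-u(x)]}.$$

Away from $x=\pm1$, both its row sums and its column sums equal $\Omega(x,u'(x))+O(1/N)$. Over $O(N)$ steps, these errors produce only a bounded factor.

**Upper bound.** Put $h=N^{-1/2}$ and $M=\max_{s\le t}|x_s|$. For $a=h,2h,\dots$ with $a<\bar a+h$, let $\mathcal B_a$ be the set of paths with $a-h\le M<a$. Define

$$v(x)=\varepsilon(a^2-x^2)^2/a^2.$$

On $[-a,a]$ we have $v'\,\partial_p\Omega(x,0)\le0$ and $v'^2\le16\varepsilon^2(a^2-x^2)$. Also $V(a)-V(x)=\frac{3r}{3+r}(a^2-x^2)$. For a small fixed $\varepsilon$, it follows that $\Omega(x,v')\le V(a)$ on this interval. Moreover $v''$ is bounded uniformly in $a$, and $v\ge\varepsilon(a-|x|)^2$.

Consider the first time at which $|x_s|\ge a-h$. At the cost of a factor $2$, assume that $x_s\ge0$ then. Tilt by $u_a$ before this time and by $v$ afterwards. The switch costs a bounded factor, since both functions are $O(h^2)$ at that point. Each step multiplies the tilted sum by at most $V(a)(1+C/N)$. Hence

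$$\sum_{\mathcal B_a}w\,e^{\varepsilon N(a-|x_t|)^2}\le Ce^{N\Psi(a)}. \tag{S7}$$

For paths with $M\ge\bar a$, tilt by $u_{\bar a}$ until they reach $\bar a$, and use no tilt afterwards. Their total weight is at most $Ce^{N[\tau E(1)-A(\bar a)]}$. This is exponentially smaller than $e^{N\Psi_*}$.

**Lower bound.** Put $\theta=1/4$ for $\tau=\tau_c$, and $\theta=0$ otherwise. We claim that

$$\mathcal Z\ge cN^\theta e^{N\Psi_*}. \tag{S8}$$

For $\tau<\tau_c$ this follows from $V_N\ge V(0)-C/N$.

For the other cases take $a\gg h$ with $T(a)\ge\tau$, and normalize the columns of $W^{u_a}$ to obtain a Markov chain. On $|x|\le(1+d)a$ its mean jump is $\partial_pH(x,p_a(x))+O(1/N)$. This drift is Lipschitz uniformly in $a$.

By Doob's maximal inequality and Gronwall's lemma, the chain stays within $L_0h$ of the orbit up to time $t$ with probability at least $1/2$. The constant $L_0$ does not depend on $a$ or $N$. Undoing the tilt and using $u_a\le0$, these paths have total weight at least $ce^{N\Psi(a)}$.

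For $\tau>\tau_c$, choose $a=a_*$. For $\tau=\tau_c$, choose values of $a$ in $[\frac12N^{-1/4},N^{-1/4}]$, spaced by $3L_0h$. Each has $N\Psi(a)\ge N\Psi_*-C$. Since $T(a)-\tau_c=O(a^2)$ and the speed is $O(a)$, the orbit is at $a+o(h)$ at time $\tau_c$. The corresponding sets of paths are therefore disjoint, and there are at least $cN^{1/4}$ of them. This proves (S8).

Dividing (S7) by (S8) and summing with the help of (S6) gives

$$\big\langle(|x_t|-a_*)^2\big\rangle\le CN^{2\theta-1},\qquad \big\langle(M-|x_t|)^2\big\rangle\le Ch^2. \tag{S9}$$

The same bounds show that any fixed deviation of $|x_t|$ from $a_*$ has probability at most $e^{-cN}$.

**Local bound.** Fix a large $L$. Call a path regular if $M<\bar a$ and $M\le|x_t|+Lh$. By (S9), regular paths have probability at least $1-C/L^2-o(1)$.

Take an endpoint $m\ge0$ and put $a=x+Lh$. Regular paths ending at $m$ stay in $[-a,a]$. Let $U$ be the restriction of $W^{u_a}/V(a)$ to this interval. The weight of those paths is at most

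$$Ce^{CL^2}e^{N\Psi(a)}(U^t)_{m0}.$$

We bound $U^t$ by Nash's method [9]. Before restriction, the row and column sums of the tilted matrix near the interval are $1+O(1/N)$. Its diagonal and nearest-neighbor entries are at least $c$. Apply to each of its rows the identity

$$\Big(\sum_jU_{ij}g_j\Big)^2=\Big(\sum_jU_{ij}\Big)\sum_jU_{ij}g_j^2-\sum_{j<l}U_{ij}U_{il}(g_j-g_l)^2.$$

For $g$ supported in the interval and extended by zero, summing over $i$ gives

$$\|Ug\|_2^2\le(1+C/N)\|g\|_2^2-c\|\nabla g\|_2^2.$$

On the integers, $\|g\|_2^6\le4\|g\|_1^4\|\nabla g\|_2^2$. This follows from $\|g\|_\infty^2\le2\|g\|_2\|\nabla g\|_2$ and $\|g\|_2^2\le\|g\|_1\|g\|_\infty$.

The $\ell^1$ norm of $g_s=U^s\delta_0$ stays bounded, so

$$\|g_{s+1}\|_2^2\le(1+C/N)\|g_s\|_2^2-c\|g_s\|_2^6.$$

Hence $\|g_s\|_2^2\le Cs^{-1/2}$ for $1\le s\le t$. The same holds for $(U^{\mathsf T})^s\delta_m$. Splitting $t$ in half and applying Cauchy-Schwarz gives $(U^t)_{m0}\le CN^{-1/2}$.

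With (S8), the regular paths thus contribute at most $C_LN^{-1/2-\theta}$ to any $\lambda_m$. This proves the lower bounds in (9), and (S9) gives the upper bounds.

**Thermal entropy.** By concavity of the entropy,

$$S_{th}\ge\big(1-C/L^2-o(1)\big)\big(\tfrac12+\theta\big)\ln N-C_L.$$

On the other hand, (S9) and the maximum-entropy bound at fixed variance give $S_{th}\le(\frac12+\theta)\ln N+C$. Letting $N\to\infty$ and then $L\to\infty$ proves (10). The upper bound is uniform on compact subsets of $[0,\infty)\setminus\{\tau_c\}$, so the position of the maximum converges to $\tau_c$.

### S4. Entanglement entropy and slow decoherence

By the Wigner-Eckart theorem, each $K_\mu$ is a quadratic polynomial in $\mathbf S/N$, with coefficients that converge at rate $1/N$. Reordering factors in such a polynomial changes it by $O(1/N)$ in norm. To that accuracy, products are described by their classical symbols on the unit sphere. The expectation in $|m\rangle$ is the average of the symbol over the circle $n_z=x$.

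The symbol of the vector $(K_\mu)$ is $(1+|\mathbf n\rangle\langle\mathbf n|)|\xi\rangle$, where $|\mathbf n\rangle$ is the spin-1 state polarized along $\mathbf n$. In the Cartesian basis, $|\xi^{0y}\rangle$ is $\mathbf e_y$ up to a phase, and the symbol is

$$\mathbf k=\tfrac32\mathbf e_y-\tfrac12n_y\mathbf n+\tfrac i2\,\mathbf n\times\mathbf e_y.$$

In particular,

$$\hat V=\sum_\mu K_\mu^\dagger K_\mu=\frac52-\frac{3S_y^2}{2N^2}+O(1/N). \tag{S10}$$

**Proof of (11).** By (9), the state of the outgoing atom converges to the normalized average of $\mathbf k\mathbf k^\dagger$ over the circles $n_z=\pm a_*$. Rotations by $\pi$ about the three axes make this average diagonal. Its entries are the averages of

$$\tfrac14(n_x^2n_y^2+n_z^2),\qquad \tfrac14(3-n_y^2)^2,\qquad \tfrac14(n_y^2n_z^2+n_x^2),$$

which give (11).

One scattering moves $x$ by at most $2/N$ and changes the total weight of a set of paths by a bounded factor. The exponential concentration therefore persists for $o(N)$ further steps. Over $\ell$ steps the increments of $S_{th}$ add up to at most $\ln(2N+1)$ in modulus. This proves the statement about $S_p$.

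**Proof of (12).** Here $W$ is a primitive matrix, and $\Phi_\eta^n(\rho)\ge\eta^n(\mathcal D\Phi)^n(\rho)$. So a power of $\Phi_\eta$ sends every state to a positive definite matrix. For a positive map with this property, the spectral radius $\Lambda$ is a simple and strictly dominant eigenvalue, with positive definite left and right eigenvectors [10]. All states therefore converge to one state $\rho$, which is symmetric by uniqueness.

By (1), $\Phi_\eta$ has nonnegative entries in the basis $|m\rangle\langle m'|$. Hence $\Lambda$ is at least its diagonal entry $W_{NN}=5/2$. Since $\Lambda=\operatorname{Tr}\rho\hat V$, Eq. (S10) gives $\operatorname{Tr}\rho S_y^2\le CN$.

The eigenvalue equation also gives $\rho\ge\eta\mathcal D\rho$. As $\langle m|S_y^2|m\rangle\ge(N^2-m^2)/2$, we obtain

$$\tfrac12\eta N^2(1-\chi)\le CN,$$

which is (12).

**Proof of (13).** For a unit vector $\psi$,

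$$\sum_\mu\|S_zK_\mu\psi\|^2=\langle S_z\psi|\hat V|S_z\psi\rangle+2\operatorname{Re}\langle S_z\psi|\Xi\psi\rangle+O(1),$$

where $\Xi=\sum_\mu K_\mu^\dagger[S_z,K_\mu]$.

The anti-Hermitian part of $\Xi$ is $\frac12[S_z,\hat V]$. It contributes $\frac12\langle[S_z,[S_z,\hat V]]\rangle=O(1)$. With $\varphi$ the azimuth, the Hermitian part has symbol

$$\operatorname{Re}\big(-i\,\mathbf k^*\!\cdot\partial_\varphi\mathbf k\big)=\tfrac12n_y^2n_z.$$

It equals $S_y^2S_z/(2N^3)+O(1/N)$, and contributes at most $C\|S_z\psi\|^2/N+C$. Thus

$$\sum_\mu K_\mu^\dagger S_z^2K_\mu\le\Big(\frac52+\frac CN\Big)S_z^2+C.$$

Iterating from $\rho_0=|0\rangle\langle0|$ gives $\operatorname{Tr}S_z^2\Phi^t(\rho_0)\le CN(5/2)^t$ for $t\le\tau N$.

It remains to bound the normalization. The map $\Phi$ commutes with rotations about the $y$ axis. The populations of the eigenstates $S_y=l$ therefore evolve by (2) with $q_0=1$, for which $V_*=5/2$. Their initial values are the squared Wigner coefficients

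$$|d^N_{l0}(\pi/2)|^2=4^{-N}\binom{N+l}{(N+l)/2}\binom{N-l}{(N-l)/2}\ge\frac cN\qquad(N+l\text{ even}).$$

Applying (S2) with $f=(1-l^2/N)_+^2\le1$ gives $\operatorname{Tr}\Phi^t(\rho_0)\ge cN^{-1/2}(5/2)^t$. Dividing the two bounds proves (13).
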